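\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ot}{\otimes}
\newcommand{\fra}{\mathfrak a}
\newcommand{\g}{\mathfrak g}
\newcommand{\ka}{\kappa}
\newcommand{\ga}{\gamma}
\newcommand{\be}{\beta}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\kalg}{k\text{-}\mathbf{alg}}
\newcommand{\Ralg}{R\text{-}\mathbf{alg}}
\newcommand{\bfAut}{\mathbf{Aut}}
\newcommand{\bfIBF}{\mathbf{IBF}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Invariant bilinear forms of twisted algebras: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
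\keywords{Invariant bilinear form, twisted form, faithfully flat extension, Killing form.}
\subjclass[2020]{Primary 17B67; Secondary 17B01, 17A60.}

\begin{abstract}
Neher, Pianzola, Prelat and Sepp showed that an automorphism-invariant bilinear form on an algebra induces a form on each of its twisted forms, and that the induced form accounts for all invariant bilinear functions if the original one does. We give a short proof of this theorem, starting from the definition of faithful flatness. It needs neither cocycles nor base change for the module that represents invariant functions. The classification comes with an explicit formula and holds without the finiteness and flatness hypotheses originally imposed on the algebra and its ring of scalars.
\end{abstract}

\maketitle

\section{Introduction}

Affine Kac-Moody algebras are built from loop algebras by means of an invariant bilinear form, and most extended affine Lie algebras are built in the same way from multiloop algebras. Such an algebra $B$ is a twisted form of $\g\ot_k R$, where $\g$ is a simple Lie algebra over a field $k$ and $R$ is a ring of Laurent polynomials. One therefore wants to know all invariant $k$-bilinear forms of a twisted form.

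For untwisted Lie algebras the answer is contained in work of Zusmanovich \cite{Z}. The twisted case was settled by Neher, Pianzola, Prelat and Sepp \cite[Th.~5.4 and Cor.~5.5]{NPPS}, with $\g$ replaced by a nonassociative algebra $\fra$ over a commutative ring $k$. They attach to an automorphism-invariant form $\ka$ of $\fra$ a canonical $R$-bilinear form $\ka_B$ of $B$. They then show that $\ka_B$ inherits invariance, nondegeneracy, nonsingularity and a universal property called the IBF-principle. Their proof realizes $B$ by a cocycle and studies the behaviour under base change of a functor $\bfIBF$ from algebras to modules.

In this note we prove all of these assertions directly (Theorem~\ref{main}). Let $S/R$ be a faithfully flat extension splitting $B$. The proof rests on two observations.
\begin{itemize}
\item Comparing the splitting over $S$ with a splitting over an arbitrary ring $T$ gives one equation in $S\ot_R T$. It yields the existence of $\ka_B$, its independence of choices and its automorphism invariance.
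\item Once the values of $\ka$ generate the unit ideal, the IBF-principle amounts to the identity $\ka(u,v)\ga(x,y)=\ka(x,y)\ga(u,v)$ for invariant functions $\ga$. This identity is multilinear. It passes from $\fra$ to $B$ because the two span the same $S$-module.
\end{itemize}
The only fact about descent that we need is Lemma~\ref{ff}, which is proved in a few lines. The main theorem occupies \S\ref{sec:desc}. In \S\ref{sec:lie} and \S\ref{sec:gr} we deduce the description of the invariant forms of twisted Lie algebras. References to \cite{NPPS} follow the numbering of the arXiv version, and no result of that paper is used in the proofs.

\section{Invariant functions and base change}\label{sec:def}

Throughout, $k$ is a commutative unital ring, $\kalg$ is the category of commutative associative unital $k$-algebras, and $R\in\kalg$. An \emph{$R$-algebra} $B$ is an $R$-module with an arbitrary $R$-bilinear product. For $T\in\Ralg$ we write $M_T=M\ot_R T$ if $M$ is an $R$-module, and $\fra_T=\fra\ot_k T$ if $\fra$ is given as a $k$-module. An $R$-bilinear map $\ga\colon M\times M\to W$ extends to a $T$-bilinear map $\ga_T\colon M_T\times M_T\to W_T$, and likewise over $k$. The following notions are those of \cite{NPPS}.

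\begin{defn}[Properties of bilinear functions]
A biadditive function $\ga$ on $B\times B$ is \emph{invariant} if
\[ \ga(xy,z)=\ga(x,yz)=\ga(y,zx)\qquad (x,y,z\in B). \]
An $R$-bilinear form $\be\colon B\times B\to R$ is \emph{nondegenerate} (resp.\ \emph{nonsingular}) if the map $B\to\Hom_R(B,R)$, $x\mapsto\be(x,-)$, is injective (resp.\ bijective). It is \emph{$\bfAut(B)$-invariant} if, for each $T\in\Ralg$, all automorphisms of the $T$-algebra $B_T$ preserve $\be_T$.
\end{defn}

\begin{defn}[IBF-principle]
Let $\be$ be an invariant $R$-bilinear form on $B$. The pair $(B,\be)$ satisfies the \emph{IBF-principle} if for every $R$-module $W$ and every invariant $R$-bilinear $\ga\colon B\times B\to W$ there is a unique $w\in W$ with
\[ \ga(x,y)=\be(x,y)\,w\qquad(x,y\in B). \]
This agrees with \cite[3.6]{NPPS}. There one forms the quotient $\bfIBF_R(B)$ of $B\ot_R B$ by the invariance relations and asks that the map $\bar\be\colon\bfIBF_R(B)\to R$ induced by $\be$ be an isomorphism. Our condition says that $\bar\be$ induces a bijection $\Hom_R(R,W)\to\Hom_R(\bfIBF_R(B),W)$ for every $W$, which is the same thing.
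\end{defn}

The next lemma is classical, see \cite{KO,W}. For $S\in\Ralg$ and $z\in M_S$, let $z_1,z_2\in M_{S\ot_R S}$ be the images of $z$ under the maps induced by $p_1(s)=s\ot1$ and $p_2(s)=1\ot s$.

\begin{lemma}\label{ff}
Let $S\in\Ralg$ be faithfully flat and let $M$ be an $R$-module.

{\rm (a)} The map $M\to M_S$, $m\mapsto m\ot 1$, is injective. We view it as an inclusion.

{\rm (b)} If $z\in M_S$ and $z_1=z_2$, then $z\in M$.
\end{lemma}

\begin{proof}
(a) By flatness, $(Rm)_S$ is the $S$-submodule of $M_S$ generated by $m\ot1$. If it vanishes, so does $Rm$.

(b) Write $z=\sum m_i\ot s_i$. The hypothesis reads $z\ot 1=\sum(m_i\ot1)\ot s_i$ in $M_S\ot_R S$. The right side maps to zero in $(M_S/M)\ot_R S$. By (a), applied to $M_S/M$, the class of $z$ is zero.
\end{proof}

\section{Descent of forms and of the IBF-principle}\label{sec:desc}

Let $\fra$ be a $k$-algebra and $B$ an $R$-algebra. A \emph{trivialization} over $T\in\Ralg$ is an isomorphism of $T$-algebras $\eta\colon B_T\to\fra_T$. It extends along any morphism $T\to U$ of $\Ralg$ to a trivialization $\eta_U$ over $U$. In this section $B$ is a \emph{twisted form} of $\fra_R$. This means that there is a trivialization $\theta$ over some faithfully flat $S\in\Ralg$. We fix $S$ and $\theta$.

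\begin{theorem}[Descent theorem]\label{main}
Let $\ka$ be an $\bfAut(\fra)$-invariant $k$-bilinear form on $\fra$.
\begin{itemize}
\item[\rm (a)] There is a unique $R$-bilinear form $\ka_B$ on $B$ such that $\theta$ is an isometry from $(\ka_B)_S$ to $\ka_S$. Every trivialization, over any $T\in\Ralg$, is an isometry from $(\ka_B)_T$ to $\ka_T$. The form $\ka_B$ is $\bfAut(B)$-invariant.
\item[\rm (b)] Invariance of $\ka$ implies invariance of $\ka_B$.
\item[\rm (c)] Suppose $R$ is flat over $k$. If $\ka$ is nondegenerate and the $k$-module $\fra$ is finitely generated, then $\ka_B$ is nondegenerate. If $\ka$ is nonsingular and $\fra$ is finitely presented, then $\ka_B$ is nonsingular.
\item[\rm (d)] If $(\fra,\ka)$ satisfies the IBF-principle, so does $(B,\ka_B)$. More precisely, there are finitely many $u_i,v_i\in B$ with $\sum_i\ka_B(u_i,v_i)=1$, and every invariant $R$-bilinear $\ga\colon B\times B\to W$ is given by
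\begin{equation}\label{formula}
\ga(x,y)=\ka_B(x,y)\sum\nolimits_i\ga(u_i,v_i).
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
(a) Fix $x,y\in B$. For a trivialization $\eta$ over $T$ put
\[ c(\eta)=\ka_T\big(\eta(x\ot1),\eta(y\ot1)\big)\in T. \]
Extend $\theta$ and $\eta$ to $U=S\ot_R T$, through the first and the second factor respectively. The two extensions differ by an automorphism of $\fra_U$, which preserves $\ka_U$. Hence
\begin{equation}\label{compare}
c(\theta)\ot1=1\ot c(\eta)\qquad\text{in } S\ot_R T.
\end{equation}
For $\eta=\theta$, Lemma~\ref{ff}(b) gives $c(\theta)\in R$. So we may, and must, define $\ka_B(x,y)=c(\theta)$. For general $\eta$, the map $T\to U$ is injective by Lemma~\ref{ff}(a), so \eqref{compare} gives $c(\eta)=\ka_B(x,y)1_T$. Thus $\eta$ is an isometry.

Now let $T\in\Ralg$ be arbitrary, let $f$ be an automorphism of $B_T$, and again put $U=S\ot_R T$. Both $\theta_U$ and $\theta_U\circ f_U$ are trivializations, hence isometries. So $f_U$ preserves $(\ka_B)_U$. As $T\to U$ is injective, $f$ preserves $(\ka_B)_T$.
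\smallskip

From now on we identify $B_S=\fra_S$ by $\theta$, so that $(\ka_B)_S=\ka_S$. This $S$-module is spanned by $B$ and also by $\fra\ot1$. Therefore
\begin{equation}\label{span}
\text{\it an $S$-multilinear identity holds on $B$ if and only if it holds on $\fra\ot1$.}
\end{equation}

(b) Apply \eqref{span} to the invariance identities for $\ka_S$.
\smallskip

(c) Let $a_1,\dots,a_n$ generate $\fra$ and define $j\colon\fra\to k^n$ by $j(a)=(\ka(a,a_i))_i$. Nondegeneracy of $\ka$ means that $j$ is injective. If the rows of an $m\times n$ matrix $C$ generate the relations among the $a_i$, then $\Hom_k(\fra,k)=\ker C$, and nonsingularity means that
\[ 0\to\fra\xrightarrow{\ j\ }k^n\xrightarrow{\ C\ }k^m \]
is exact. The same criteria, tensored with $T$, apply to $\ka_T$. So $\ka_T$ inherits the property assumed of $\ka$ whenever $T$ is flat over $k$. This is the case for $S$ and for $U=S\ot_R S$.

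If $x\in B$ and $\ka_B(x,B)=0$, then $\ka_S(x,B_S)=0$, so $x=0$. In the nonsingular case, let $\la\in\Hom_R(B,R)$ and choose $z\in B_S$ with $\ka_S(z,-)=\la_S$. Then $(\ka_B)_U(z_1,-)=\la_U=(\ka_B)_U(z_2,-)$. The form $(\ka_B)_U$ is isometric to $\ka_U$ by (a), hence nondegenerate. Thus $z_1=z_2$, so that $z\in B$ and $\la=\ka_B(z,-)$.
\smallskip

(d) Let $J\subset k$ and $I\subset R$ be the ideals generated by the values of $\ka$ and of $\ka_B$. All elements $w\in k/J$ define the same function $\ka(-,-)w=0$, so $J=k$ by the uniqueness in the IBF-principle. Modulo $IS$, the form $\ka_S$ vanishes on $B$, hence on $\fra\ot1$. So $IS=S$, and $I=R$ by Lemma~\ref{ff}(a) applied to $R/I$. This provides the $u_i$ and $v_i$.

Let $\ga\colon B\times B\to W$ be invariant and $R$-bilinear. By \eqref{span}, the $k$-bilinear function $(a,b)\mapsto\ga_S(a\ot1,b\ot1)$ on $\fra$ is invariant. So it equals $\ka(a,b)w$ for some $w\in W_S$. The identity
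\[ \ka_S(u,v)\,\ga_S(x,y)=\ka_S(x,y)\,\ga_S(u,v) \]
therefore holds on $\fra\ot1$, and by \eqref{span} it holds on $B$. Substituting $(u,v)=(u_i,v_i)$ and summing gives \eqref{formula} in $W\subset W_S$. Finally, if $\ga=\ka_B(-,-)w'$ with $w'\in W$, then $w'=\sum_i\ga(u_i,v_i)$, which proves uniqueness.
\end{proof}

In applications one wants functions that are bilinear over $k$ only. They are obtained by a suitable choice of $W$.

\begin{cor}\label{klin}
In the situation of Theorem~{\rm\ref{main}(d)}, let $V$ be a $k$-module. Then $\vphi\mapsto\vphi\circ\ka_B$ is an isomorphism from $\Hom_k(R,V)$ onto the $R$-module of invariant $k$-bilinear functions $\be\colon B\times B\to V$ satisfying
\begin{equation}\label{bal}
\be(rx,y)=\be(x,ry)\qquad(r\in R,\ x,y\in B).
\end{equation}
Its inverse is given by $\vphi(r)=\sum_i\be(ru_i,v_i)$. If $B$ is perfect, that is, spanned by products, then \eqref{bal} follows from invariance.
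\end{cor}

\begin{proof}
The module structures are $(r\vphi)(r')=\vphi(rr')$ and $(r\be)(x,y)=\be(rx,y)$, and the map is clearly well defined and $R$-linear. If $\be=\vphi\circ\ka_B$, then $\sum_i\be(ru_i,v_i)=\vphi(r)$. Conversely, given $\be$, set $\ga(x,y)(r)=\be(rx,y)$. By \eqref{bal}, $\ga$ is an invariant $R$-bilinear function with values in $W=\Hom_k(R,V)$. Evaluating \eqref{formula} at $1\in R$ gives $\be=\vphi\circ\ka_B$ for $\vphi=\sum_i\ga(u_i,v_i)$. The last claim is the computation of \cite[Rem.~3.4]{NPPS}:
\[ \be(r(xy),z)=\be(x(ry),z)=\be(x,y(rz))=\be(xy,rz).\qedhere \]
\end{proof}

\begin{rem}[Earlier work]
Parts (a)--(c) of Theorem~\ref{main} contain \cite[Th.~5.4]{NPPS}, and part (d) contains \cite[Cor.~5.5]{NPPS}. Testing over $S\ot_R S$ whether a scalar lies in $R$ is the classical device behind the reduced trace of an Azumaya algebra \cite{KO}. It is also used in \cite{NPPS}, as is the passage to the tensor product of two extensions. There, existence is obtained from a cocycle, independence of $\theta$ from a second computation, and automorphism invariance from a separate descent lemma \cite[Lem.~5.3]{NPPS}. Allowing any $T$ in \eqref{compare} merges the three. Our proof of (c) avoids the descent of finite presentation from $B_S$ to $B$. Our proof of (d) replaces the construction of the functor $\bfIBF$ and its base change properties \cite[Prop.~4.3 and Lem.~4.6]{NPPS} by \eqref{span}.

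For sections of smooth Lie algebra bundles, analogues of (d) are due to G\"undo\u{g}an \cite{G} and Eyni \cite{E}, who use partitions of unity. An expression like our formula for $\vphi$ occurs in a continuity argument in \cite[\S2]{E}.
\end{rem}

\begin{rem}[Hypotheses]
In \cite{NPPS} all four statements are made for $R$ flat over $k$, and (c) and (d) for finitely presented $\fra$. Our proofs of (a), (b) and (d) use neither assumption. They use nothing about $S$ beyond Lemma~\ref{ff}(a), from which Lemma~\ref{ff}(b) was deduced. So they hold for every pure extension $S/R$; see \cite{M} for the role of these extensions in descent theory. Flatness of $R$ cannot be omitted in (c): take $k=\fra=\mathbb Z$, $\ka(x,y)=2xy$ and $B=R=S=\mathbb Z/2\mathbb Z$.
\end{rem}

\begin{rem}[Functors stable under base change]
We had no need of the general result \cite[Th.~2.9]{NPPS}, but it too has a short proof. Let $F$ assign functorially a $T$-module to each $T$-algebra, for all $T\in\kalg$, and an $h$-semilinear map to each $h$-semilinear algebra homomorphism, for all morphisms $h$ of $\kalg$. For an $R$-algebra $C$ and $T\in\Ralg$, assume that the $T$-linear map $F(C)_T\to F(C_T)$ induced by $C\to C_T$ is bijective, and treat it as an identification. Let $A$ and $B$ be $R$-algebras, let $\psi\colon A_S\to B_S$ be an $S$-algebra isomorphism, and let $\psi_i$ be its extension along $p_i$. The result says that $F(B)$ is the twisted form of $F(A)$ with cocycle $F(u)$, where $u=\psi_2^{-1}\psi_1$.

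Indeed, $F(\Id_C\ot p_i)=\Id_{F(C)}\ot p_i$, since both maps are $p_i$-semilinear and they agree on $F(C)$ by functoriality. Applying $F$ to $\psi_i\circ(\Id\ot p_i)=(\Id\ot p_i)\circ\psi$ thus gives $F(\psi_i)=F(\psi)_i$. Hence the isomorphism $F(\psi)\colon F(A)_S\to F(B)_S$ has cocycle $F(\psi)_2^{-1}F(\psi)_1=F(u)$. By Lemma~\ref{ff} it maps $\{z:F(u)z_1=z_2\}$ onto $F(B)$.
\end{rem}

\section{Application to Lie algebras}\label{sec:lie}

The hypotheses on $\ka$ in Theorem~\ref{main} concern the untwisted algebra alone. For matrix and octonion algebras they are checked in \cite[\S6]{NPPS}. Here we treat semisimple Lie algebras and recover \cite[Th.~6.5]{NPPS}. Recall that the \emph{centroid} of an $R$-algebra $B$ consists of the $\chi\in\End_R(B)$ with $\chi(xy)=\chi(x)y=x\chi(y)$. One calls $B$ \emph{central} if $r\mapsto r\Id$ is a bijection from $R$ onto the centroid.

\begin{theorem}\label{lie}
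Let $k$ be a field of characteristic $0$, let $\ka$ be the Killing form of a finite-dimensional semisimple Lie $k$-algebra $\g$, and let $B$ be a twisted form of $\g_R$, with $S$ and $\theta$ as in {\rm\S\ref{sec:desc}}.

{\rm (a)} The Lie algebra $B$ is perfect, and it is finitely generated and projective over $R$. Its Killing form is $\ka_B$, the restriction via $\theta$ of the Killing form of $\g_S$. This form is invariant, nonsingular and $\bfAut(B)$-invariant.

{\rm (b)} If $\g$ is central, then $B$ is central and $(B,\ka_B)$ satisfies the IBF-principle. In particular, $\ka_B$ is a basis of the $R$-module of invariant $R$-bilinear forms of $B$, and every invariant $k$-bilinear function $B\times B\to V$ equals $\vphi\circ\ka_B$ for a unique $\vphi\in\Hom_k(R,V)$.
\end{theorem}

\begin{proof}
(a) The form $\ka$ is invariant, and it is nonsingular by Cartan's criterion. It is $\bfAut(\g)$-invariant because $\ka_T$ is the Killing form of $\g_T$. By Theorem~\ref{main}, $\ka_B$ has the same three properties. Since $(B/[B,B])_S\simeq\g_S/[\g_S,\g_S]=0$, the algebra $B$ is perfect.

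For $T=S$ and $T=S\ot_R S$ the map
\[ (B\ot_R B)_T=B_T\ot_T B_T\to\End_T(B_T),\qquad e\ot f\mapsto(\ka_B)_T(e,-)f, \]
is bijective, because this is so for $(\g_T,\ka_T)$. Let $z\in(B\ot_R B)_S$ be the Casimir element, that is, the preimage of $\Id$. Both $z_1$ and $z_2$ map to $\Id$, so $z=\sum_j e_j\ot f_j$ with $e_j,f_j\in B$ by Lemma~\ref{ff}(b). Then $x=\sum_j\ka_B(e_j,x)f_j$ for all $x\in B$, which exhibits $B$ as a direct summand of a free module of finite rank. The Killing form of $B$ is thus defined. Traces commute with base change and are unchanged by conjugation, so it equals $\ka_B$ by the uniqueness in Theorem~\ref{main}(a).

(b) An invariant form $\be\colon\g\times\g\to k$ can be written $\be(x,y)=\ka(\chi x,y)$ with $\chi\in\End_k(\g)$. Invariance of $\be$ and $\ka$ gives $\chi[x,y]=[\chi x,y]$. By antisymmetry $\chi$ lies in the centroid, so $\be\in k\ka$. Now let $\ga\colon\g\times\g\to W$ be invariant and $k$-bilinear, choose $a,b\in\g$ with $\ka(a,b)=1$, and put $w=\ga(a,b)$. Then $\ell\circ\ga=\ell(w)\ka$ for every linear form $\ell$ on $W$. Hence $\ga=\ka(-,-)w$, and no other $w$ has this property. So $(\g,\ka)$ satisfies the IBF-principle, and Theorem~\ref{main}(d) and Corollary~\ref{klin} apply.

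If $\chi$ lies in the centroid of $B$, then $(x,y)\mapsto\ka_B(\chi x,y)$ is invariant, so it equals $r\ka_B$ for a unique $r\in R$. As $\ka_B$ is nondegenerate, $\chi=r\Id$ for a unique $r$.
\end{proof}

\section{The graded case}\label{sec:gr}

We keep the setting of Theorem~\ref{lie}(b) and regard $B$ as a subalgebra of $\g_S$. Suppose that the $k$-algebra $S=\bigoplus_{\la\in\Lambda}S^\la$ is graded by an abelian group $\Lambda$, that $R$ is a graded subalgebra of $S$, and that $B$ is a graded subspace of $\g_S=\bigoplus_\la\g\ot_k S^\la$. Multiloop algebras are of this kind, with $R^0=k$. A $k$-bilinear form $\be$ on $B$ is \emph{graded} if $\be(B^\la,B^\mu)=0$ for $\la+\mu\ne0$. We obtain the classification given in \cite[Prop.~7.3]{NPPS}, by the argument used there.

\begin{cor}
The graded invariant $k$-bilinear forms of $B$ are the forms $\vphi\circ\ka_B$ for which $\vphi\in\Hom_k(R,k)$ vanishes on all $R^\nu$ with $\nu\neq0$. If $R^0=k$, they form a one-dimensional vector space.
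\end{cor}

\begin{proof}
Since $\ka_B$ is the restriction of $\ka_S$, we have $\ka_B(B^\la,B^\mu)\subset R^{\la+\mu}$. Every $r\in R$ is a sum $\sum_i\ka_B(ru_i,v_i)$ of values of $\ka_B$. So $R^\nu$ is spanned over $k$ by the sets $\ka_B(B^\la,B^\mu)$ with $\la+\mu=\nu$. The claim now follows from Theorem~\ref{lie}(b).
\end{proof}

\end{document}
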